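\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\newtheorem{Bsp}[Def]{Example}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sig}{{\rm sig}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\rk}{{\rm rank}}
\newcommand{\soc}{{\rm soc}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\ot}{\otimes_{A^e}}

\begin{document}

\begin{center}{\Large\bf Signatures, dualities and Auslander--Reiten conjecture\\ on stable equivalences}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that stable equivalences of Morita type between split symmetric algebras over an ordered field preserve the signature of the Cartan matrix up to an explicit correction read off from the symmetrizing form. We then verify the Auslander--Reiten conjecture for such equivalences in two situations: between Hochschild extension algebras with positive semidefinite Cartan matrices over an ordered field, and, in any characteristic other than two, for self-dual equivalences with an algebra whose duality negates the socle. No grading or restriction on representation type is needed. The general conjecture remains open.
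\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A long-standing problem in the representation theory of algebras is the following conjecture of Auslander and Reiten (see \cite[p.409]{ARS}, or \cite[Conjecture 2.5]{Ro} for its role in block theory).

\medskip
(ARC) The number of isomorphism classes of non-projective simple modules is invariant under stable equivalences of Artin algebras.
\medskip

Mart\'inez-Villa proved (ARC) for representation-finite algebras over algebraically closed fields \cite{MV85} and reduced it to self-injective algebras \cite{MV90}. It also holds for special biserial algebras \cite{Po,AZ}. Hu and Xi treated stable equivalences of Morita type between Frobenius-finite algebras over algebraically closed fields \cite{HX}. Xi and Zhang removed the Morita type hypothesis and also settled the case of principal centralizer matrix algebras \cite{XZ}. For equivalences of Morita type, Linckelmann treated group algebras of $p$-groups \cite{Lin}, and Liu, Zhou and Zimmermann showed that (ARC) amounts to the invariance of the dimension of the zeroth Hochschild homology \cite{LZZ}. The conjecture of the same name on self-orthogonal modules, recently disproved in \cite{OAI}, is a different statement.

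Let $\ell(A)$ be the number of simple modules of a symmetric algebra $A$, and $C_A$ its Cartan matrix. Stable equivalences of Morita type preserve the cokernel of $C_A$, hence the number $\ell(A)-\rk(C_A)$. So (ARC) asks whether they preserve the rank of $C_A$. The cokernel cannot answer this, because it does not change when a unimodular matrix is added to $C_A$ as a direct summand. In this article, we recover the rank in two situations by using the symmetrizing form.

Throughout, algebras are finite-dimensional, split and without semisimple direct summands. Let $A$ be a symmetric algebra over an ordered field, with symmetrizing form $\tau$, and let $e_1,\dots,e_n$ represent the conjugacy classes of its primitive idempotents. The \emph{signature vector} $\sigma_A\in\mathbb Z^n$ has as its $i$-th entry the signature of the form $(a,b)\mapsto\tau(ab)$ on $e_iAe_i$. If $\sigma_A=C_Ax$ for some $x\in\mathbb Q^n$, we put
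$$\langle\sigma_A\rangle:=x^TC_Ax .$$
This number depends on neither $x$ nor $\tau$. For invertible $C_A$ it equals $\sigma_A^TC_A^{-1}\sigma_A$.

\begin{Theo}\label{thm1}
Let $A$ and $B$ be symmetric algebras over an ordered field that are stably equivalent of Morita type. If $\sigma_A$ lies in the column space of $C_A$, then $\sigma_B$ lies in that of $C_B$, and
$$\sig(C_A)-\langle\sigma_A\rangle=\sig(C_B)-\langle\sigma_B\rangle .$$
\end{Theo}

We call $A$ \emph{neutral} if $\sigma_A=0$. Examples are the symmetric \emph{Hochschild extension algebras}, that is, the symmetric algebras having a square-zero ideal of half their dimension. They include all trivial extensions. Theorem \ref{thm1} yields our first result on (ARC).

\begin{Theo}\label{thm2}
Let $A$ and $B$ be as in Theorem \ref{thm1}, with positive semidefinite Cartan matrices.

$(1)$ If $A$ is neutral, then $\ell(B)=\ell(A)+\langle\sigma_B\rangle$. Thus $\ell(A)\le\ell(B)$, with equality if and only if $B$ is neutral.

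$(2)$ If $A$ and $B$ are Hochschild extension algebras, then $\ell(A)=\ell(B)$.
\end{Theo}

The second result needs neither an ordering of the field nor a condition on Cartan matrices. A \emph{duality} of a basic algebra $A$ is an anti-automorphism $\theta$ that fixes $e_1,\dots,e_n$ and has inner square. We say that $\theta$ is \emph{odd} if it acts as $-1$ on the socle of $A$. An $A$-module is \emph{$\theta$-self-dual} if it is isomorphic to its linear dual, on which $A$ acts through $\theta$.

\begin{Theo}\label{thm3}
Let $A$ and $B$ be basic symmetric algebras over a field of characteristic different from $2$, and let $\theta$ be an odd duality of $A$. Suppose that ${}_AM_B$ induces a stable equivalence of Morita type such that, for each simple $B$-module $S$, the non-projective part of $M\otimes_BS$ is $\theta$-self-dual. Then $\ell(A)=\ell(B)$.
\end{Theo}

These results fall short of (ARC). They concern symmetric algebras and equivalences of Morita type, and each of the two cases needs a hypothesis on $B$ or on the equivalence. On the other hand, they apply to algebras of any representation type and use no classification of modules.

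All proofs compute one space in two ways, namely the space of bimodule endomorphisms of $M$ that factor through a projective bimodule. Describing endomorphisms of $M$ from either side goes back to Brou\'e's work on stable centres \cite{Br}, and the link between the Higman ideal and the rank of the Cartan matrix is used in \cite{LZZ}. What we add is a comparison of signatures, and of eigenvalue multiplicities, on this space. The invariant in Theorem \ref{thm1} is modelled on van der Blij's congruence for characteristic vectors (see \cite{MH}), and Lemma \ref{forms} uses the d\'evissage of forms in \cite{QSS}.

Section \ref{s2} contains notation and known facts. In Section \ref{s3}, we study forms attached to the bimodule $M$. Theorem \ref{thm1} is proved in Section \ref{s4}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

Let $k$ be a field of characteristic different from $2$, and $D=\Hom_k(-,k)$. Modules are finite-dimensional. From now on, $A$ and $B$ are basic symmetric $k$-algebras. This costs no generality, since the data in Theorems \ref{thm1} and \ref{thm2} are Morita invariant. We fix decompositions $1=\sum e_i$ in $A$ and $1=\sum f_j$ in $B$ into primitive orthogonal idempotents.

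\subsection{Higman ideals and signature vectors}

Let $J$ be the radical of $A$ and $\tau$ a symmetrizing form. Then $\soc(A)=J^\perp$ is contained in $J$. It has a basis of elements $s_i\in e_iAe_i$ with $\tau(s_i)\neq0$. Let $(a_r)$ and $(a_r^*)$ be dual bases of $A$. The tensor $\sum a_r\otimes a_r^*$ is symmetric and independent of the bases, and for $a\in A$ we have
\begin{equation}\label{cas}
\sum aa_r\otimes a_r^*=\sum a_r\otimes a_r^*a,\qquad \sum a_ra\otimes a_r^*=\sum a_r\otimes aa_r^* .
\end{equation}
For an element $x$ of an $A$-bimodule, put $\Tr_A(x)=\sum a_rxa_r^*$. We write $\rk_k$ for the rank of an integer matrix over $k$. If $k$ is ordered, $\sig$ denotes the signature of a symmetric bilinear form, which may be degenerate.

\begin{Lem}\label{higman}
The subspace $\Tr_A(A)$ lies in $\soc(A)$ and has dimension $\rk_k(C_A)$. If $k$ is ordered, the form $(a,b)\mapsto\tau(a\Tr_A(b))$ on $A$ has signature $\sig(C_A)$.
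\end{Lem}

{\it Proof.} The scalar $\tau(a\Tr_A(b))$ is the trace of the map $y\mapsto ayb$ on $A$. It vanishes if $a$ or $b$ lies in $J$, and equals $\dim e_iAe_j$ for $(a,b)=(e_i,e_j)$. All assertions follow. $\square$

\begin{Lem}\label{sigma}
Let $k$ be ordered.

$(1)$ A change of $\tau$ multiplies $\sigma_A$ by a sign on each block. Replacing $\tau$ by $\tau(z-)$, with $z$ central and $z-1\in J$, does not change $\sigma_A$.

$(2)$ If $A$ is a Hochschild extension algebra, or if all diagonal entries of $C_A$ equal $2$, then $A$ is neutral.
\end{Lem}

{\it Proof.} (1) Symmetrizing forms differ by central units. On a block, such a unit is a scalar times a unipotent element, and a central unipotent element is the square of a central unit.

(2) If $I$ is a square-zero ideal of half the dimension, then $I=I^\perp$. Hence $e_iIe_i$ is its own orthogonal space in $e_iAe_i$. In the second case, $ks_i$ is an isotropic line in the plane $e_iAe_i$. $\square$

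\subsection{Stable equivalences of Morita type}

Following \cite{Br}, a bimodule ${}_AM_B$ \emph{induces a stable equivalence of Morita type} if there is a bimodule ${}_BN_A$ such that $M$ and $N$ are projective on each side, and $M\otimes_BN\simeq A$ and $N\otimes_AM\simeq B$ up to projective bimodule summands. We need the following known facts.

\begin{Lem}\label{known}
Let $M$ induce a stable equivalence of Morita type.

$(1)$ {\rm(see \cite{Xi,LZZ})} The cokernels of $C_A$ and $C_B$ are isomorphic. Hence $\ell(A)-\rk_k(C_A)=\ell(B)-\rk_k(C_B)$.

$(2)$ {\rm\cite{Liu}} The blocks of $A$ and $B$ are in bijection. Up to projective summands, $M$ is a direct sum of bimodules inducing stable equivalences of Morita type between corresponding blocks.

$(3)$ {\rm\cite[Theorem 2.1]{Lin}} Let $A$ and $B$ be indecomposable. Then $M$ has exactly one non-projective indecomposable summand $M_0$, and $M_0$ induces the same stable equivalence. For each simple $B$-module $S$, the module $M_0\otimes_BS$ is indecomposable and non-projective. If all these modules are simple, then $M_0$ induces a Morita equivalence.
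\end{Lem}

\section{Forms attached to stable equivalences}\label{s3}

\subsection{The two endomorphism algebras}

Let $M$ induce a stable equivalence of Morita type, and fix a symmetrizing form $\tau_B$ of $B$ with dual bases $(b_s),(b_s^*)$. Denote the two actions on $M$ by $\rho:A\to\End_k(M)$ and $\lambda:B\opp\to\End_k(M)$. Let $E$ be the commutant of $\lambda(B)$ and $F$ the commutant of $\rho(A)$. Thus $\rho(A)\subseteq E$ and $\lambda(B)\subseteq F$.

Since $M_B$ is projective, the map $\Tr_B(\varphi)=\sum\lambda(b_s^*)\varphi\lambda(b_s)$ sends $\End_k(M)$ onto $E$. Moreover, $E$ has a symmetrizing form $\tau_E$ with
\begin{equation}\label{tauE}
\tau_E(\Tr_B(\varphi)\,g)=\tr(\varphi g)\qquad(\varphi\in\End_k(M),\ g\in E).
\end{equation}
Indeed, for a free $B$-module one takes $\tau_B$ composed with the matrix trace, and for a direct summand one restricts to a corner. In the same way, a symmetrizing form $\tau_A$ of $A$ gives a surjection $\Tr_A:\End_k(M)\to F$ and a form $\tau_F$ on $F$. The maps $\Tr_A$ and $\Tr_B$ commute.

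\begin{Lem}\label{split}
$(1)$ The form $\tau_A:=\tau_E\rho$ is a symmetrizing form of $A$. There is an orthogonal decomposition $E=\rho(A)\oplus P$ in which $P$ is a projective $A$-bimodule.

$(2)$ Let $\tau_F$ be defined by this $\tau_A$. Then $\tau_F\lambda=\tau_B(z-)$ for a central element $z$ with $z-1$ nilpotent. There is an orthogonal decomposition $F=\lambda(B)\oplus Q$ in which $Q$ is a projective $B\opp$-bimodule.
\end{Lem}

{\it Proof.} For $\mu\in DM$, let $\mu_B:M\to B$ be the $B$-linear map with $\tau_B\mu_B=\mu$. We identify $M\otimes_BDM$ with $E$ by sending $m\otimes\mu$ to $x\mapsto m\mu_B(x)$. Then $\tau_E(m\otimes\mu)=\mu(m)$. The maps
$$\rho:A\longrightarrow M\otimes_BDM,\qquad \pi_B:DM\otimes_AM\longrightarrow B,\quad\mu\otimes m\mapsto\mu_B(m),$$
are the unit and counit of an adjunction. In particular, $(1_M\otimes\pi_B)(\rho\otimes1_M)=1_M$.

Consider bimodules that are projective on each side, with morphisms taken modulo those factoring through projective bimodules. Tensor products are well defined in this quotient, and $M$ is invertible there. The unit and counit of an adjunction involving an equivalence are invertible. So $\rho$ and $\pi_B$ are stable isomorphisms of bimodules.

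(1) The algebra $A^e=A\otimes_kA\opp$ is self-injective, so $D\rho$ is a stable isomorphism too. Hence so is the composite $A\to E\simeq DE\to DA$. As $A$ has no semisimple block, neither $A$ nor $DA$ has a non-zero projective bimodule summand. The composite is therefore an isomorphism, which says that $\tau_E\rho$ is non-degenerate. The orthogonal complement $P$ of $\rho(A)$ is a bimodule. It is stably zero, hence projective.

(2) Applying (1) with the sides exchanged gives the decomposition of $F$ and a central unit $z$ with $\tau_F\lambda=\tau_B(z-)$. Define $\mu_A:M\to A$ by means of $\tau_A$, and identify $F$ with $DM\otimes_AM$ as above. Then $\lambda$ and $\pi_A(m\otimes\mu)=\mu_A(m)$ form a second adjunction, so $(\pi_A\otimes1_M)(1_M\otimes\lambda)=1_M$.

We have $\tau_A\pi_A=\tau_E$ and $\tau_B\pi_B=\tau_F$. Thus $\pi_A\rho=1$, and $\pi_B\lambda$ is multiplication by $z$. In the stable quotient,
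$$1_M\otimes\lambda=(\pi_A\otimes1_M)^{-1}=\rho\otimes1_M=(1_M\otimes\pi_B)^{-1}.$$
So $z$ acts on $M$ stably as the identity. Since $M$ is invertible, $z-1$ is stably zero as an endomorphism of the bimodule $B$. This bimodule has no non-zero projective summand, so $z-1$ is nilpotent. $\square$

\subsection{Bimodules with forms}

A \emph{form} on an $A$-bimodule $X$ is a non-degenerate symmetric bilinear form $\xi$ with $\xi(axb,y)=\xi(x,bya)$. Examples are $\tau_A(xy)$ on $A$, and $\tau_E(xy)$ on $E$ and on $P$. A form restricts to a non-degenerate form on each $e_iXe_i$. If $k$ is ordered, we write $\sigma(X)$ for the vector of signatures of these restrictions.

Let $X\ot P$ be the quotient of $X\otimes_kP$ by the relations $axb\otimes p=x\otimes bpa$. Let $k_i$ be the one-dimensional bimodule with $e_ik_ie_i=k_i$, equipped with the form $\langle1\rangle$.

\begin{Lem}\label{forms}
Let $P$ be a projective $A$-bimodule with a form $\gamma$.

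$(1)$ The map $\Tr_A$ induces an isomorphism from $P/[A,P]=A\ot P$ onto $\Tr_A(P)$.

$(2)$ If $k$ is ordered, there is $u\in\mathbb Z^n$ such that $\sigma(P)=C_Au$ and the form $(p,q)\mapsto\gamma(p,\Tr_A(q))$ on $P$ has signature $\sigma_A\cdot u$.
\end{Lem}

{\it Proof.} For a bimodule $X$ with a form $\xi$, put
$$\Phi(x\otimes p,\,y\otimes q)=\sum_{r,s}\xi(x,a_rya_s)\,\gamma(p,a_s^*qa_r^*).$$
By (\ref{cas}), this defines a symmetric bilinear form on $X\ot P$. For any bimodule $Y$, the same formula pairs $Y\ot P$ with $DY\ot DP$, naturally in $P$. For $P=A\otimes_kA$, this is the evaluation pairing of $Y$ with $DY$. By additivity, the pairing is perfect for every projective $P$. In particular, $\Phi$ is non-degenerate.

(1) For $X=A$ we get $\Phi(1\otimes p,1\otimes q)=\gamma(p,\Tr_A(q))$. So the kernel of $\Tr_A$ on $P$ is $[A,P]$.

(2) Put $u_i=\sig(k_i\ot P)$. We claim that
\begin{equation}\label{dev}
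\sig(X\ot P)=\sigma(X)\cdot u
\end{equation}
for every bimodule $X$ with a form. Let $L$ be a maximal isotropic sub-bimodule of $X$. The functor $-\ot P$ is exact, and $X/L^\perp\simeq DL$. Hence $L\ot P$ is isotropic with orthogonal space $L^\perp\ot P$. Likewise, $e_iLe_i$ is isotropic in $e_iXe_i$ with orthogonal space $e_iL^\perp e_i$. So neither side of (\ref{dev}) changes when $X$ is replaced by $L^\perp/L$.

We may thus assume that $X$ has no non-zero isotropic sub-bimodule. Then every simple sub-bimodule is non-degenerate and splits off orthogonally. If it is spanned by $x=e_ixe_j$, then $0\ne\xi(x,x)=\xi(x,e_jxe_i)$ forces $i=j$. So $X$ is an orthogonal sum of copies of the $k_i$ with rescaled forms, and (\ref{dev}) is clear.

Taking $X=A$ in (\ref{dev}) gives the second assertion of (2). For the first, take $X=Ae_i\otimes_ke_iA$ with $\xi(a\otimes b,c\otimes d)=\tau_A(ad)\tau_A(bc)$. Then $(X\ot P,\Phi)$ is isometric to $(e_iPe_i,\gamma)$. The space $e_jXe_j=e_jAe_i\otimes_k e_iAe_j$ is isometric to $\End_k(e_jAe_i)$ with its trace form, whose signature is $\dim e_jAe_i$. Thus (\ref{dev}) reads $\sigma(P)_i=(C_Au)_i$. $\square$

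\section{A new invariant of stable equivalences}\label{s4}

{\bf Proof of Theorem \ref{thm1}.} Choose the symmetrizing forms as in Lemma \ref{split}. By Lemma \ref{sigma}(1), this affects neither the hypothesis nor the conclusion. Write $C,C',\sigma,\sigma'$ for $C_A,C_B,\sigma_A,\sigma_B$. Passing from $B$ to $B\opp$ changes neither $C'$ nor $\sigma'$. Let $u$ and $u'$ be the vectors attached to $P$ and $Q$ by Lemma \ref{forms}(2).

On $\End_k(M)$, consider the bilinear form
$$\Psi(\varphi,\psi)=\tr\big(\varphi\circ\Tr_A\Tr_B(\psi)\big).$$
By (\ref{tauE}), it is the pull-back of the symmetric form $(g,h)\mapsto\tau_E(g\Tr_A(h))$ along the surjection $\Tr_B:\End_k(M)\to E$. The summands $\rho(A)$ and $P$ are orthogonal for the latter form, because $\Tr_A$ preserves them. Lemmas \ref{higman} and \ref{forms} give $\sig(\Psi)=\sig(C)+\sigma\cdot u$.

Similarly, $\Psi$ is the pull-back of $(g,h)\mapsto\tau_F(g\Tr_B(h))$ along $\Tr_A$. On $\lambda(B)$, this is the form of Lemma \ref{higman}, since $z-1$ annihilates $\Tr_B(B)\subseteq\soc(B)$. Therefore
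\begin{equation}\label{eq1}
\sig(C)+\sigma\cdot u=\sig(C')+\sigma'\cdot u'.
\end{equation}

Next, define integer matrices $m$ and $m'$ by
$$e_iM\simeq\bigoplus_j(f_jB)^{m_{ij}},\qquad Mf_j\simeq\bigoplus_i(Ae_i)^{m'_{ij}}.$$
Computing $\dim e_iMf_j$ in both ways gives $mC'=Cm'$. Write $e_iEe_i=\End_B(e_iM)$ in matrix form. Opposite off-diagonal entries form hyperbolic spaces, and each diagonal entry is some $f_jBf_j$ with the form given by $\tau_B$. Hence $\sigma(E)=m\sigma'$. In the same way, $\sigma(F)=m'^T\sigma$. By Lemmas \ref{split}, \ref{forms}(2) and \ref{sigma}(1),
\begin{equation}\label{eq2}
m\sigma'=\sigma+Cu,\qquad m'^T\sigma=\sigma'+C'u'.
\end{equation}

Now let $\sigma=Cx$, and put $x'=m^Tx-u'$. Then
$$C'x'=m'^TCx-C'u'=\sigma',$$
so $\sigma'$ lies in the column space of $C'$. Moreover, (\ref{eq2}) yields
$$\langle\sigma\rangle+\sigma\cdot u=x\cdot(\sigma+Cu)=x\cdot m\sigma'=(x'+u')\cdot\sigma'=\langle\sigma'\rangle+\sigma'\cdot u'.$$
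Subtracting this from (\ref{eq1}) completes the proof. $\square$

\begin{Bsp}{\rm
(1) Consider the two real Brauer tree algebras with two edges and exceptional multiplicity $2$. They are derived equivalent. According as the exceptional vertex is a leaf or the centre, we have, up to the sign of $\sigma$,
$$C=\begin{pmatrix}2&1\\1&3\end{pmatrix},\ \sigma=\begin{pmatrix}0\\1\end{pmatrix}\qquad\mbox{or}\qquad C=\begin{pmatrix}3&2\\2&3\end{pmatrix},\ \sigma=\begin{pmatrix}1\\1\end{pmatrix}.$$
In both cases the invariant equals $2-2/5$.

(2) The algebras $\mathbb R[x,y]/(xy,x^2-y^2)$ and $\mathbb R[x,y]/(xy,x^2+y^2)$ have Cartan matrix $(4)$ and become isomorphic over $\mathbb C$. Their signature vectors are $\pm2$ and $0$, so their invariants are $0$ and $1$. Hence they are not stably equivalent of Morita type.
}\end{Bsp}

\section{Auslander--Reiten conjecture for two classes of algebras}\label{s5}

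\subsection{Neutral algebras}

{\bf Proof of Theorem \ref{thm2}.} (1) The signature of a positive semidefinite matrix is its rank. So Theorem \ref{thm1} gives $\rk(C_B)=\rk(C_A)+\langle\sigma_B\rangle$. By Lemma \ref{known}(1), we get $\ell(B)=\ell(A)+\langle\sigma_B\rangle$. Write $\sigma_B=C_Bx'$. Then $\langle\sigma_B\rangle=x'^TC_Bx'\geq0$, with equality exactly when $C_Bx'=0$.

(2) This follows from (1) and Lemma \ref{sigma}(2). $\square$

\medskip
By Lemma \ref{sigma}(2), either algebra in Theorem \ref{thm2}(2) may instead be one whose Cartan matrix is positive semidefinite with all diagonal entries equal to $2$. The theorem also extends beyond self-injective algebras. For nodes and Frobenius parts, we refer to \cite{XZ}.

\begin{Koro}
Let $\Lambda$ and $\Gamma$ be algebras without nodes over an ordered field that are stably equivalent of Morita type. If their Frobenius parts are neutral symmetric algebras with positive semidefinite Cartan matrices, then {\rm(ARC)} holds for $\Lambda$ and $\Gamma$.
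\end{Koro}

{\it Proof.} The Frobenius parts are stably equivalent of Morita type by \cite[Theorem 4.2]{DM}, and have no semisimple direct summands by \cite[Lemma 5.1(1)]{XZ}. By Theorem \ref{thm2}(1), they have equally many simple modules. For stably equivalent algebras without nodes, this implies (ARC) by \cite[Lemma 5.1(2)]{XZ}. $\square$

\subsection{Algebras with odd dualities}

For a linear operator $T$ on a finite-dimensional space, let $\ind(T)\in\mathbb Z$ be the algebraic multiplicity of the eigenvalue $1$ minus that of $-1$. This number is additive along invariant filtrations. It is zero if $T$ and $-T$ have the same characteristic polynomial.

\begin{Lem}\label{odd}
Let $\theta$ be a duality of $A$ with $\tau_A\theta=-\tau_A$. Let $P$ be a projective $A$-bimodule with a linear bijection $p\mapsto p^\dagger$ such that $(apb)^\dagger=\theta(b)p^\dagger\theta(a)$. Then the induced operator on $P/[A,P]$ has index zero.
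\end{Lem}

{\it Proof.} The inner automorphism $\theta^2$ fixes every $e_i$. So it acts on the local algebra $e_iAe_i$ as conjugation by a unit, and this action is unipotent. Thus $\theta$ has only the eigenvalues $\pm1$ on $e_iAe_i$. Since $\tau_A(\theta(x)\theta(y))=-\tau_A(xy)$, these two eigenvalues have the same multiplicity.

The operator on $P/[A,P]=A\ot P$ is $x\otimes p\mapsto\theta(x)\otimes p^\dagger$. Filter $A$ by the powers of $J$, and put $V_{ij}=\bigoplus_r e_i(J^r/J^{r+1})e_j$. As $-\ot P$ is exact, the associated graded space is $\bigoplus_{i,j}V_{ij}\ot P$.

For $i\ne j$, the operator exchanges the summands $(i,j)$ and $(j,i)$, so it is conjugate to its negative on their sum. On
$$V_{ii}\ot P=V_{ii}\otimes_k(k_i\ot P),$$
it is the tensor product of $\theta$ with another operator. By the first paragraph, its eigenvalues there are symmetric under change of sign. Hence the index is zero. $\square$

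\medskip
{\bf Proof of Theorem \ref{thm3}.} Since $\theta$ fixes the $e_i$, it preserves each block of $A$. By Lemma \ref{known}(2)--(3), we may assume that $A$, $B$ and $M$ are indecomposable. Then $M\otimes_BS$ itself is $\theta$-self-dual for every simple $B$-module $S$.

\smallskip
(i) \emph{We transport $\theta$ to $B$.} Let $M^\theta$ be the space $DM$, with $A$ acting on the left through $\theta$. This is an indecomposable $A$-$B\opp$-bimodule inducing a stable equivalence of Morita type. As $B$ is symmetric and $M_B$ is projective, $M^\theta\otimes_{B\opp}DS$ is the $\theta$-dual of $M\otimes_BS$. It is therefore isomorphic to $M\otimes_BS$.

Let $N$ be a stable inverse of $M$, and $X$ the non-projective part of $N\otimes_AM^\theta$. Then $X\otimes_{B\opp}DS$ is stably isomorphic to $S$. By Lemma \ref{known}(3), $X$ induces a Morita equivalence sending $DS$ to $S$. Since $B$ is basic, $X$ is given by an anti-automorphism of $B$, which can be chosen to fix every $f_j$. Comparing non-projective parts gives $M^\theta\simeq M\otimes_BX$.

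This isomorphism is a non-degenerate bilinear form on $M$. Taking adjoints with respect to it, we obtain a trace-preserving anti-automorphism $\dagger$ of $\End_k(M)$ such that
$$\rho(a)^\dagger=\rho(\theta(a)),\qquad\lambda(b)^\dagger=\lambda(\beta(b)),$$
where $\beta$ is an anti-automorphism of $B$ fixing every $f_j$. In particular, $\dagger$ preserves $E$ and $F$.

The square of $\dagger$ is conjugation by some $g\in{\rm GL}(M)$, and $\theta^2$ is conjugation by a unit $v\in A$. Then $\rho(v)^{-1}g$ is a bimodule isomorphism from $M$ to its twist $M_{\beta^2}$. Tensoring with $N$ and comparing non-projective parts gives $B\simeq B_{\beta^2}$. So $\beta^2$ is inner, and $\beta$ is a duality of $B$.

\smallskip
(ii) \emph{We choose compatible forms.} For a symmetrizing form $\tau$ of $B$, write $\tau\beta=\tau(y-)$ with $y$ a central unit. Modulo the radical, $y$ is a scalar $\varepsilon$. Since $\tau\beta^2=\tau$, we have $\varepsilon=\pm1$. Hence $\tau_B:=\tau+\varepsilon\tau\beta$ is a symmetrizing form with $\tau_B\beta=\varepsilon\tau_B$.

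Now $(\beta(b_s))$ and $(\varepsilon\beta(b_s^*))$ are dual bases, so $\Tr_B(\varphi)^\dagger=\varepsilon\Tr_B(\varphi^\dagger)$. By (\ref{tauE}), we get $\tau_E(h^\dagger)=\varepsilon\tau_E(h)$ for $h\in E$. Thus $\tau_A=\tau_E\rho$ satisfies $\tau_A\theta=\varepsilon\tau_A$. Evaluating at $s_i$ shows that $\varepsilon=-1$, because $\theta$ is odd. It follows that $\beta$ is odd as well.

The same computation on the other side gives $\Tr_A(\varphi)^\dagger=-\Tr_A(\varphi^\dagger)$, and $\tau_F(h^\dagger)=-\tau_F(h)$ for $h\in F$. Consequently, $\dagger$ preserves the orthogonal complements $P$ and $Q$ of Lemma \ref{split}.

\smallskip
(iii) \emph{We compute one index in two ways.} The space $H=\Tr_A\Tr_B(\End_k(M))$ has two $\dagger$-stable decompositions
$$H=\rho(\Tr_A(A))\oplus\Tr_A(P)=\lambda(\Tr_B(B))\oplus\Tr_B(Q).$$
By Lemma \ref{higman}, the summand $\rho(\Tr_A(A))$ has dimension $\rk_k(C_A)$, and $\dagger$ acts on it as $-1$. By Lemma \ref{forms}(1), the action of $\dagger$ on $\Tr_A(P)$ is the negative of its action on $P/[A,P]$. This has index zero by Lemma \ref{odd}. Therefore $\ind(\dagger|_H)=-\rk_k(C_A)$.

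The second decomposition gives $\ind(\dagger|_H)=-\rk_k(C_B)$ in the same way. So the two ranks agree, and Lemma \ref{known}(1) yields $\ell(A)=\ell(B)$. $\square$

\begin{Bsp}{\rm
Algebras with odd dualities are easy to produce. Let $\Lambda$ be any basic algebra with a duality $\theta$, and let $t$ be a linear form vanishing on $[\Lambda,\Lambda]$. Put $\tau=t-t\theta$. If $\tau\neq0$, then
$$A=\Lambda/\{x\in\Lambda\mid\tau(x\Lambda)=0\}$$
is symmetric, and $\theta$ induces an odd duality of $A$. Every basic symmetric algebra with an odd duality arises in this way. If $\Lambda$ is a truncated path algebra, the form $\tau$ may involve cycles of many different lengths, so the relations of $A$ need not be homogeneous.
}\end{Bsp}

\subsection{A question}

Let $A$ be neutral. The proof of Theorem \ref{thm1} shows that $\sigma_B=-C_Bu'$, so $\sigma_B$ vanishes in the stable Grothendieck group of $B$. We do not know whether it vanishes as a vector.

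\medskip
{\bf Question.} Do stable equivalences of Morita type between symmetric algebras over an ordered field preserve neutrality?

\medskip
By Theorem \ref{thm2}(1), a negative answer with positive semidefinite Cartan matrices would disprove (ARC).

\end{document}
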